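\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\dSNPR}{d_{\mathrm{SNPR}}}
\newcommand{\drSPR}{d_{\mathrm{rSPR}}}
\newcommand{\trees}{\mathcal{T}_n}
\newcommand{\nets}{\mathcal{N}_n}

\title{On the Subnet Prune and Regraft Distance\\ between a Tree and a Network: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subnet prune and regraft (SNPR) operation rearranges rooted phylogenetic networks.
Klawitter and Linz characterised the SNPR-distance between a tree $T$ and a network $N$ in two ways: by the trees that $N$ displays, and by agreement forests that cover $T$ and $N$.
We give a short proof of both characterisations from the definitions alone.
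It follows a single forest, embedded in $T$ and in the current network, along a sequence of operations.
The covering condition is ignored during this process and is recovered at the end by counting degrees.
The agreement forest theorem of Bordewich and Semple for two trees is obtained as a special case and is not assumed.
\end{abstract}

\section{Introduction}

Rearrangement operations turn a set of phylogenetic trees or networks into a space that can be searched.
For rooted trees, a standard choice is rooted subtree prune and regraft (rSPR).
Building on work of Hein et al.~\cite{HJWZ96}, Bordewich and Semple~\cite{BS05} showed that the rSPR-distance is one less than the number of components of a maximum agreement forest.
Bordewich, Linz, and Semple~\cite{BLS17} extended rSPR to networks under the name subnet prune and regraft (SNPR).
Klawitter and Linz~\cite{KL19} then proved that a tree $T$ and a network $N$ with $r$ reticulations satisfy
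\begin{equation}\label{eq:main}
\dSNPR(T,N)\;=\;r+\min_{T'\in D(N)}\dSNPR(T,T')\;=\;m(T,N),
\end{equation}
where $D(N)$ is the set of trees displayed by $N$, and $m(T,N)+1$ is the size of a maximum agreement forest for $T$ and $N$.
Subsequent work has treated head moves~\cite{Kla20} and unrooted networks~\cite{JK19}, and has bounded the distance between two networks by generalised agreement forests~\cite{Kla19,KLS25}.

The aim of this paper is a simpler proof of~\eqref{eq:main}.
The original proof follows a displayed tree along an SNPR-sequence.
It imports three results about SNPR~\cite[Proposition~7.1, Lemma~7.4, Proposition~7.7]{BLS17} and the theorem for two trees~\cite[Theorem~2.1]{BS05}.
Moreover, its agreement forests must cover every edge of the network, so their embeddings have to be rerouted as reticulations are removed.
We instead follow a forest that is only required to embed into $T$ and $N$.
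Such a forest survives the addition of an edge and the deletion of an unused edge, and it gains just one component when a used edge is deleted.
No rerouting is needed, no earlier result is invoked, and the covering condition is handled once, by a degree count.

Several ingredients have precedents.
For two trees, our forests are those of Bordewich and Semple~\cite{BS05}, and the scheme of splitting or merging one component per operation is theirs.
Deleting an edge into a topmost reticulation is a step of the proof by Klawitter and Linz~\cite{KL19}.
Vertex-disjoint embeddings into networks, and counts of the edges that their extensions miss, are used by Kelk, Linz, and Semple~\cite{KLS25} to bound the distance between tree-child networks.
Our contribution is to show that the argument for two trees can be run directly in the space of networks, and that the covering condition costs nothing.

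Section~\ref{sec:prelim} fixes the definitions.
Section~\ref{sec:distance} computes $\dSNPR(T,N)$ and gives the first equality in~\eqref{eq:main}, and Section~\ref{sec:maf} gives the second.
Section~\ref{sec:remarks} records some consequences.

\section{Preliminaries}\label{sec:prelim}

We work in the setting of~\cite{KL19}, with $X=\{1,\dots,n\}$ and $n\ge1$.
Graphs are directed, may have parallel edges, and are considered up to label-preserving isomorphism.
A vertex has \emph{type} $(i,j)$ if its in-degree is $i$ and its out-degree is $j$.

\paragraph{Phylogenetic networks.}
A \emph{network} on $X$ is an acyclic graph with one \emph{root} of type $(0,1)$, labelled $\rho$, and with \emph{leaves} of type $(1,0)$, labelled bijectively by $X$.
Each remaining vertex is unlabelled and is an \emph{inner tree vertex}, of type $(1,2)$, or a \emph{reticulation}, of type $(2,1)$.
We write $r(N)$ for the number of reticulations of $N$, and call $N$ a \emph{tree} if $r(N)=0$.
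The sets of networks and of trees on $X$ are $\nets$ and $\trees$.

A vertex $u$ is an \emph{ancestor} of $v$ if a directed path with at least one edge leads from $u$ to $v$.
An edge lies \emph{below} $u$ if some directed path from $u$ contains it.
The child of $\rho$ is never a reticulation, since a second edge into it would close a directed cycle.

\paragraph{Embeddings.}
An \emph{embedding} of a graph $G$ into a graph $G'$ is a subgraph of $G'$ that is a subdivision of $G$, with each labelled vertex of $G$ placed at the vertex of $G'$ that has the same label.
Unlabelled vertices may be placed anywhere.
We use the same name for a vertex of $G$ and its image; each edge of $G$ is \emph{represented} by a directed path.
Embeddings can be composed.
The set of trees in $\trees$ that embed into $N$ is $D(N)$.
Since every edge of a tree $T$ lies on the unique path from $\rho$ to some leaf, $D(T)=\{T\}$.

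\paragraph{SNPR.}
An \emph{SNPR operation}~\cite{BLS17} acts on an edge $e=(u,v)$ of a network and is of one of three kinds.
\begin{description}
\item[SNPR$^0$.] Here $u$ is an inner tree vertex. The edge $e$ is deleted and $u$ is suppressed. A new vertex $u'$ is then inserted into an edge not below $v$, and $(u',v)$ is added.
\item[SNPR$^+$.] A new vertex $v'$ is inserted into $e$. A new vertex $u'$ is then inserted into an edge not below $v'$, and $(u',v')$ is added.
\item[SNPR$^-$.] Here $u$ is an inner tree vertex and $v$ is a reticulation. The edge $e$ is deleted, and both $u$ and $v$ are suppressed.
\end{description}
These change $r$ by $0$, $+1$, and $-1$, respectively.
An SNPR$^-$ is undone by the SNPR$^+$ that restores $v$, $u$, and $e$ in this order; it is allowed because the original network is acyclic.
An SNPR$^0$ on a tree is an \emph{rSPR operation}.

\paragraph{SNPR-distance.}
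The least number of SNPR operations that turn $N$ into $N'$ is $\dSNPR(N,N')$.
For trees, $\drSPR$ is defined in the same way with rSPR operations only.
Thus $\dSNPR$ satisfies the triangle inequality, and $\dSNPR\le\drSPR$ on $\trees$.

\section{Characterising the SNPR-distance with common forests}\label{sec:distance}

In this section, we express $\dSNPR(T,N)$ by the forests that embed into both $T$ and $N$.

An \emph{$X$-forest} is an acyclic graph $F$ with all in-degrees at most one and with one vertex for each label in $X\cup\{\rho\}$, such that $\rho$ has type $(0,0)$ or $(0,1)$, the vertices labelled by $X$ have out-degree zero, and all unlabelled vertices have out-degree two.
Each component has exactly one vertex of in-degree zero, its \emph{top}.
Let $k(F)$ be the number of tops other than $\rho$.
Then $k(F)=0$ precisely if $F\in\trees$.

For $T\in\trees$ and $N\in\nets$, a \emph{common forest} is an $X$-forest that embeds into both $T$ and $N$.
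The forest is embedded as a single graph, so the images of its components are vertex-disjoint.
The edgeless $X$-forest is always a common forest, and we set
\[
f(T,N)=\min\{k(F): F\text{ is a common forest of $T$ and $N$}\}.
\]

In a subdivision of an $X$-forest, every unlabelled vertex has type $(1,1)$, $(1,2)$, or $(0,2)$.
Hence an embedding either avoids an unlabelled vertex of type $(1,1)$ of the host graph or uses it as a subdivision vertex.
This gives the last case of the following observation; the other cases are immediate.

\begin{observation}\label{obs}
An embedded $X$-forest remains embedded if, in the host graph, we add an edge, subdivide an edge, delete an edge outside the embedding, or suppress an unlabelled vertex of type $(1,1)$.
\end{observation}

We begin with the lower bound.

\begin{lemma}\label{lem:lower}
Let $T\in\trees$ and $N\in\nets$. Then $\dSNPR(T,N)\ge r(N)+f(T,N)$.
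\end{lemma}

\begin{proof}
The right-hand side is zero for $N=T$.
It therefore suffices to show that one operation, from $M$ to $M'$ say, raises $r+f(T,\cdot)$ by at most one.
Let $F$ be a common forest of $T$ and $M$ with $k(F)=f(T,M)$, and fix an embedding $H$ of $F$ into $M$.

An SNPR$^+$ raises $r$ by one, and it does not raise $f$ because $F$ embeds into $M'$ by Observation~\ref{obs}.
The other operations do not raise $r$, so we need only show that they raise $f$ by at most one.
Each of them deletes one edge $e$ and after that only suppresses, subdivides, and adds.
If $e$ is not in $H$, then $F$ embeds into $M'$.
Otherwise, $e$ lies on the path that represents an edge $(x,y)$ of $F$.
Delete $(x,y)$ from $F$.
If $x$ is unlabelled, suppress it if it has a parent, and delete it if it has none.
The result is an $X$-forest $F'$ with $k(F')=k(F)+1$.
It embeds into $F-(x,y)$, and hence into $T$ and into $M-e$.
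By Observation~\ref{obs}, it also embeds into $M'$.
\end{proof}

For the upper bound, we first remove the reticulations and then merge the components.

\begin{lemma}\label{lem:retic}
Let $F$ be an $X$-forest that embeds into $N\in\nets$.
Then $F$ embeds into a tree $T^*\in D(N)$ with $\dSNPR(T^*,N)\le r(N)$.
In particular, $\dSNPR(T',N)\le r(N)$ for every $T'\in D(N)$.
\end{lemma}

\begin{proof}
We use induction on $r(N)$, taking $T^*=N$ if $r(N)=0$.
Otherwise, let $v$ be a reticulation none of whose ancestors is a reticulation.
An embedding of $F$ misses at least one edge $e=(u,v)$ into $v$, and $u$ is an inner tree vertex.
Let $N'$ be the result of the SNPR$^-$ on $e$.
Then $F$ embeds into $N'$ by Observation~\ref{obs}, $N'$ embeds into $N$, and one SNPR$^+$ turns $N'$ into $N$.
So the tree that induction provides for $F$ and $N'$ is as required.
For the last statement, take $F=T'$, which forces $T^*=T'$.
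\end{proof}

\begin{lemma}\label{lem:trees}
Let $F$ be a common forest of $T,T'\in\trees$. Then $\drSPR(T,T')\le k(F)$.
\end{lemma}

\begin{proof}
We use induction on $k(F)$. If $k(F)=0$, then $T=F=T'$.
Otherwise, fix embeddings $H$ and $H'$ of $F$ into $T$ and $T'$, respectively.
Among the tops other than $\rho$, let $c$ be closest to $\rho$ in $T'$.
In $T'$, let $w$ be the nearest ancestor of $c$ that lies in $H'$, and let $P$ be the path from $w$ to $c$.
The top of the component of $H'$ that contains $w$ is an ancestor of $c$, so it is $\rho$.
Since the first edge of $P$ is not in $H'$, either
\begin{enumerate}
\item[(a)] $w$ is a subdivision vertex on the path representing an edge $g$ of $F$, where $g$ is in the component of $\rho$, or
\item[(b)] $w=\rho$, and $\rho$ is isolated in $F$.
\end{enumerate}
In case (a), obtain $F'$ from $F$ by subdividing $g$ and adding an edge from the new vertex to $c$.
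In case (b), obtain $F'$ by adding $(\rho,c)$.
Then $F'$ is an $X$-forest with $k(F')=k(F)-1$, and $H'\cup P$ embeds it into $T'$.
By induction, it remains to embed $F'$ into a tree that is obtained from $T$ by at most one rSPR operation.

Let $e=(u,c)$ be the edge of $T$ that enters $c$. It is not in $H$.
If $u=\rho$, then $\rho$ is isolated in $F$, we are in case (b), and $H+e$ embeds $F'$ into $T$ itself.
Otherwise, delete $e$ and suppress $u$, which keeps $F$ embedded.
Insert a new vertex $u'$ into an edge of the path representing $g$ in case (a), or into the edge leaving $\rho$ in case (b), and add $(u',c)$.
The chosen edge is not below $c$, because it is still connected to $\rho$ after the deletion of $e$.
So this is an rSPR operation.
Adding $(u',c)$ to the embedding of $F$, together with $(\rho,u')$ in case (b), embeds $F'$ into the new tree.
\end{proof}

The three lemmata now close a chain of inequalities.

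\begin{theorem}\label{thm:displayed}
Let $T\in\trees$, and let $N\in\nets$ have $r$ reticulations. Then
\[
\dSNPR(T,N)=r+\min_{T'\in D(N)}\dSNPR(T,T')=r+\min_{T'\in D(N)}\drSPR(T,T')=r+f(T,N).
\]
\end{theorem}

\begin{proof}
Take a common forest $F$ with $k(F)=f(T,N)$.
By Lemma~\ref{lem:retic}, it embeds into some $T^*\in D(N)$, and so $\drSPR(T,T^*)\le f(T,N)$ by Lemma~\ref{lem:trees}.
Therefore
\begin{align*}
\dSNPR(T,N)&\le r+\min_{T'\in D(N)}\dSNPR(T,T')\le r+\min_{T'\in D(N)}\drSPR(T,T')\\
&\le r+f(T,N)\le\dSNPR(T,N).
\end{align*}
The first step uses the triangle inequality and the last statement of Lemma~\ref{lem:retic}, and the final step is Lemma~\ref{lem:lower}.
\end{proof}

\section{Using common forests to obtain agreement forests}\label{sec:maf}

We now compare common forests with the agreement forests of Klawitter and Linz~\cite{KL19}.
The idea is that the edges missed by a common forest split into directed paths, one ending at each top other than $\rho$ and one ending at each reticulation.

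Let $T\in\trees$, and let $N\in\nets$ have $r$ reticulations.
Consider a collection
\[
\{T_\rho,T_1,\dots,T_k,E_1,\dots,E_r\}.
\]
Here $T_\rho$ is the isolated vertex $\rho$ or a tree with root $\rho$, each $T_i$ is a tree whose root, of type $(0,1)$, is unlabelled, and each $E_j$ is a single edge with unlabelled ends, called a \emph{disagreement edge}.
The collection is an \emph{agreement forest} for $T$ and $N$ if
\begin{enumerate}
\item[(i)] each label in $X\cup\{\rho\}$ occurs in exactly one of $T_\rho,T_1,\dots,T_k$, and no other label occurs;
\item[(ii)] $T_\rho,T_1,\dots,T_k$ have embeddings into $T$ that together use each edge of $T$ exactly once;
\item[(iii)] $T_\rho,T_1,\dots,T_k,E_1,\dots,E_r$ have embeddings into $N$ that together use each edge of $N$ exactly once.
\end{enumerate}
The minimum of $k+r$ over all agreement forests is denoted by $m(T,N)$.

\begin{lemma}\label{lem:cover}
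Let $T\in\trees$, and let $N\in\nets$ have $r$ reticulations.
Then an agreement forest for $T$ and $N$ exists, and $m(T,N)=r+f(T,N)$.
\end{lemma}

\begin{proof}
Given an agreement forest, discard $E_1,\dots,E_r$ and delete the roots of $T_1,\dots,T_k$.
What remains is an $X$-forest $F$ with $k(F)=k$ whose components have edge-disjoint embeddings into $N$.
These embeddings are also vertex-disjoint.
Indeed, each unlabelled vertex of an embedded component meets at least two of its edges.
So the root and the leaves of $N$ lie only in the components that carry their labels, and no vertex of degree three lies in two components.
The same holds in $T$.
Thus $F$ is a common forest, and $k\ge f(T,N)$.

Conversely, let $F$ be a common forest with $k=k(F)=f(T,N)$.
Let $T_\rho$ be its component containing $\rho$, and obtain $T_1,\dots,T_k$ from the other components by giving each top a new unlabelled parent.
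Then (i) holds.
Fix an embedding $H$ of $F$ into $N$, and let $U$ be the set of edges of $N$ outside $H$.
The \emph{excess} of a vertex is the number of edges of $U$ entering it minus the number leaving it.
\begin{itemize}
\item A reticulation is outside $H$ or has type $(1,1)$ in $H$. Either way, its excess is one.
\item A top other than $\rho$ is a leaf or an inner tree vertex. Its incoming edge is in $U$ and its outgoing edges, if any, are in $H$. Its excess is one.
\item Any other vertex either lies in $H$ and has no incoming edge in $U$, or is an inner tree vertex with all three edges in $U$. Its excess is at most zero.
\end{itemize}
At every vertex, match as many entering edges of $U$ as possible with leaving edges of $U$.
Since $N$ is acyclic, following the matched pairs partitions $U$ into directed paths.
One path ends at each vertex of excess one, and none ends elsewhere.

Represent $E_1,\dots,E_r$ by the $r$ paths that end at reticulations.
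Represent the new edge of $T_i$ by the path that ends at the corresponding top.
All other vertices of this path are ancestors of that top, so they avoid its component of $H$, and we obtain an embedding of $T_i$.
This proves (iii).
The same construction in $T$, which has no reticulations, proves (ii).
\end{proof}

\begin{theorem}\label{thm:maf}
Let $T\in\trees$ and $N\in\nets$. Then $\dSNPR(T,N)=m(T,N)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:displayed} and Lemma~\ref{lem:cover}, both sides equal $r(N)+f(T,N)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorems~\ref{thm:displayed} and~\ref{thm:maf} establish~\eqref{eq:main} for all trees and all networks, including networks with parallel edges.
Three of the results on which the original proof relies are now special cases.
If $N$ is a tree, then $\dSNPR(T,N)=\drSPR(T,N)=f(T,N)$, which gives both~\cite[Proposition~7.1]{BLS17} and~\cite[Theorem~2.1]{BS05}.
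If $T\in D(N)$, then $\dSNPR(T,N)=r(N)$, which is~\cite[Lemma~7.4]{BLS17}.

The proof also covers the variant with head moves, for which the result is due to Klawitter~\cite{Kla20}.
A head move deletes an edge $(u,v)$ into a reticulation, suppresses $v$, and joins $u$ to a new subdivision vertex without creating a directed cycle.
It keeps $r$ fixed and deletes only one edge, so the proof of Lemma~\ref{lem:lower} applies unchanged.
As additional operations cannot increase a distance, allowing head moves leaves the distance from a tree to a network equal to $r(N)+f(T,N)$.

\end{document}
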